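\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{Lagrangian capacity of the disk cotangent bundle of two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Cieliebak--Mohnke Lagrangian capacity of the disk cotangent bundle of all spheres of revolution, all ellipsoids and all two-spheres close to a Zoll one. It is twice the diameter in the first two cases. In the last case it is the length of the middle one of three min-max simple closed geodesics. The proofs compare the given metric with integrable models.
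\end{abstract}

\section{Introduction}

One way of measuring a symplectic manifold is to ask how large its Lagrangian tori can be. Cieliebak and Mohnke \cite{CM} made this precise as follows. For an embedded Lagrangian torus $L$ in $(X,\omega)$, let
\[A_{\min}(L)=\inf\left\{\int_A\omega \;\Big|\; A\in\pi_2(X,L),\ \int_A\omega>0\right\}.\]
The \emph{Lagrangian capacity} $c_L(X)$ is the supremum of $A_{\min}(L)$ over all such tori. It was computed for balls and cylinders in \cite{CM}, for four-dimensional convex toric domains by Pereira \cite{Pe}, and for convex and concave toric domains of any dimension by Faisal and Li \cite{FL}.

Let $S=(S^2,g)$ be a smooth Riemannian two-sphere. We equip
\[D^*S=\{(q,p)\in T^*S^2\mid \Vert p\Vert_g<1\}\]
with the symplectic form $d\lambda$, where $\lambda$ is the tautological one-form. We call $g$ \emph{Zoll} if its geodesics are simple closed curves of a common length $\ell$. Faisal and Li \cite{FL} showed that $c_L(D^*S)=\ell$ for the round sphere and for Zoll spheres of revolution. To our knowledge, the value has not been determined for any metric that is not Zoll. In this article we determine it on an open set of metrics containing all Zoll metrics, as well as for all spheres of revolution and all ellipsoids.

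We begin with the first case. The unoriented geodesics of a Zoll metric $g_0$ form a projective plane $P$. If $g$ is close to $g_0$, each of them can be deformed to a simple closed curve whose $g$-length is stationary in the directions transverse to this family. The lengths of these curves define a smooth function $\ell_g\colon P\to\R$, whose critical points correspond to simple closed geodesics of $g$. The construction is given in Section \ref{sec:reduced}. Lusternik--Schnirelmann theory on $P$ singles out three critical values,
\begin{equation}\label{eq:three}
\ell_1(g)=\min_P\ell_g,\qquad \ell_2(g)=\inf_{E}\max_{E}\ell_g,\qquad \ell_3(g)=\max_P\ell_g,
\end{equation}
where $E$ runs over the noncontractible smooth simple closed curves in $P$. Our main result says that the Lagrangian capacity selects the middle one.

\begin{theorem}\label{thm:zoll}
Every Zoll metric on $S^2$ has a $C^\infty$-neighborhood in which
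\[c_L(D^*(S^2,g))=\ell_2(g).\]
In particular, this capacity is the length of a simple closed geodesic of $g$.
\end{theorem}

No symmetry or integrability is assumed in Theorem \ref{thm:zoll}. Our second result holds for every metric. By a \emph{meridian} of the unit sphere we mean a half great circle joining the north and south poles. We define the \emph{slicing width} of $S$ by
\[\sigma(S)=\inf_{\Phi}\,\max_{\mu}\,\length_g(\Phi(\mu)),\]
where $\Phi$ runs over the diffeomorphisms of $S^2$ and $\mu$ over the meridians.

\begin{theorem}\label{thm:bounds}
Every Riemannian two-sphere $S$ satisfies
\[2\diam(S)\le c_L(D^*S)\le 2\sigma(S).\]
\end{theorem}

\begin{cor}\label{cor:exact}
\
\begin{enumerate}[label=(\alph*)]
\item If the cut locus of some point of $S$ is a single point, then $c_L(D^*S)=2\diam(S)$. This holds for every sphere of revolution.
\item If $S\subset\R^3$ is the ellipsoid with semiaxes $a_1\ge a_2\ge a_3>0$, then
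\[c_L(D^*S)=\int_0^{2\pi}\sqrt{a_1^2\sin^2t+a_3^2\cos^2t}\,dt.\]
\item If $S\subset\R^3$ is a smooth closed convex surface, then
\[2\diam(S)\le c_L(D^*S)\le\sqrt{3/2}\,\pi\diam(S).\]
\end{enumerate}
\end{cor}

\begin{rmk}
The lower bound in Theorem \ref{thm:bounds} can be strict, by Theorem \ref{thm:zoll} and the Zoll metrics with $\ell>2\diam$ of Balacheff, Croke and Katz \cite{BCK}. We do not know the exact value of $c_L(D^*S)$ for an arbitrary metric.
\end{rmk}

\begin{rmk}
If a Legendrian knot in $\partial D^*S$ has no Reeb chord of length at most $T$, then Mohnke's construction \cite{Mo} yields tori in $D^*S$ with $A_{\min}$ equal to any given number in $(0,T)$. So every Legendrian knot has a chord of length at most $c_L(D^*S)$. In the situation of Corollary \ref{cor:exact}(a), the resulting bound $2\diam(S)$ is attained by the fiber over the distinguished point.
\end{rmk}

Bimmermann and Sohn \cite{BS} recently showed that the Hofer--Zehnder capacity of the disk cotangent bundle of an ellipsoid is also a geodesic length. The two capacities behave differently. For the ellipsoid with semiaxes $(a,1,1)$ and $a\to\infty$, the Hofer--Zehnder capacity stays bounded and the volume of $D^*S$ grows linearly, whereas $c_L(D^*S)\ge 4a$. Hence the Lagrangian capacity is controlled neither by the former nor by the square root of the latter.

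\subsection{Comparison with integrable models}\label{sec:models}

Let $Y\cong\R P^3$ be the space of rays in $T^*S^2$, with its canonical cooriented contact structure. Contactomorphisms of $Y$ are assumed to preserve the coorientation. A contact form $\alpha$ for this structure is the restriction of $\lambda$ to a unique fiberwise star-shaped hypersurface, and we write $X_\alpha\subset T^*S^2$ for the open region that it bounds. A metric $g$ gives a form $\alpha_g$ with $X_{\alpha_g}=D^*(S^2,g)$, and $g\le g'$ implies $\alpha_g\le\alpha_{g'}$.

Since $X_\alpha$ is simply connected, Stokes' theorem shows that $A_{\min}(L)$ is the infimum of the positive periods of $\lambda|_L$. In particular, it does not depend on which region $X_\alpha$ contains $L$.

Let $(r,\theta)\in[0,\pi]\times\R/2\pi\Z$ be polar coordinates on the unit sphere. A \emph{weight} is a smooth even function $w\colon[-1,1]\to[1,\infty)$ that is nondecreasing on $[0,1]$ and satisfies $w(0)=1$. Our models are the smooth metrics of revolution
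\[g_w=dr^2+w(\sin r)^2\sin^2r\,d\theta^2.\]
Thus $g_1$ is the round metric. The parallels of $g_w$ can be arbitrarily long, but this does not increase the Lagrangian capacity.

\begin{prop}\label{prop:upper}
Suppose that $\psi^*\alpha\le c\,\alpha_{g_w}$ for some contactomorphism $\psi$ of $Y$, some weight $w$ and some $c>0$. Then $c_L(X_\alpha)\le 2\pi c$.
\end{prop}

The proof combines Clairaut's integral with an inequality of Faisal and Li between $c_L$ and the Gutt--Hutchings capacities. The remaining task is to fit $D^*S$ into a model and to find large tori in it. For a general metric, both are done on the base.

\begin{prop}\label{prop:general}
Let $S=(S^2,g)$ be a Riemannian two-sphere.
\begin{enumerate}[label=(\alph*)]
\item If $0<a<2\diam(S)$, then $D^*S$ contains a Lagrangian torus with $A_{\min}=a$.
\item If $\sigma(S)<\pi c$, then $\Phi^*g\le c^2g_w$ for some diffeomorphism $\Phi$ of $S^2$ and some weight $w$.
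\end{enumerate}
\end{prop}

Near a Zoll metric we work instead on the space of geodesics, and we use contactomorphisms that need not come from the base.

\begin{prop}\label{prop:near}
Every Zoll metric has a $C^\infty$-neighborhood such that the following holds for each $g$ in it and each $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item $D^*(S^2,g)$ contains a Lagrangian torus with $A_{\min}\ge\ell_2(g)-\epsilon$.
\item There is a contactomorphism $\psi$ of $Y$ with
\[\psi^*\alpha_g\le\frac{\ell_2(g)+\epsilon}{2\pi}\,\alpha_{g_w},\qquad\text{where }w(s)=(1-s^2/2)^{-1/2}.\]
\end{enumerate}
\end{prop}

Both theorems follow at once from these three propositions.

\begin{proof}[Proof of Theorems \ref{thm:zoll} and \ref{thm:bounds}]
For $g$ as in Proposition \ref{prop:near}, that proposition and Proposition \ref{prop:upper} give
\[\ell_2(g)-\epsilon\le c_L(D^*(S^2,g))\le\ell_2(g)+\epsilon\]
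for all $\epsilon>0$. By Lemmas \ref{lem:curv} and \ref{lem:middle} below, $\ell_2(g)$ is the length of a simple closed geodesic. This proves Theorem \ref{thm:zoll}.

The lower bound in Theorem \ref{thm:bounds} is Proposition \ref{prop:general}(a). If $\sigma(S)<\pi c$, we apply Proposition \ref{prop:upper} to the lift to $Y$ of the diffeomorphism in Proposition \ref{prop:general}(b), and we get $c_L(D^*S)\le2\pi c$. Letting $\pi c\to\sigma(S)$ gives the upper bound.
\end{proof}

\noindent{\bf Structure of the paper:} Section \ref{sec:general} deals with arbitrary metrics and contains the proofs of Proposition \ref{prop:general} and Corollary \ref{cor:exact}. In Section \ref{sec:near} we put metrics near a Zoll metric in a normal form and deduce Proposition \ref{prop:near}. In Section \ref{sec:GH} we estimate Gutt--Hutchings capacities and prove Proposition \ref{prop:upper}.

\section{Tori and slicings for arbitrary metrics}\label{sec:general}

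\subsection{Lagrangian tori from the distance function}

On the round sphere, the unit covectors with zero angular momentum form Polterovich's torus, studied in \cite{AF}. The following construction imitates it in the absence of symmetry.

\begin{proof}[Proof of Proposition \ref{prop:general}(a)]
Let $x,y\in S$ realize the diameter. By smoothing the distance from $x$, rescaling and perturbing, we obtain a Morse function $v$ with $\Vert dv\Vert<1$ and $v(y)-v(x)>a/2$. Choose disjoint compact intervals $I_1,\dots,I_n\subset(v(x),v(y))$ of regular values, with total length greater than $a/2$.

Each $v^{-1}(I_i)$ is a finite union of annuli. A generic path from $x$ to $y$ crosses a level in $I_i$ an odd number of times, so one of these annuli, say $A_i$, separates $x$ from $y$. The $A_i$ are disjoint, and the region between two neighboring ones is again an annulus. Hence they all lie in an open annulus with coordinates $(t,\theta)\in(0,T)\times S^1$ such that $A_i=I_i'\times S^1$ for an interval $I_i'$, and $t=\pm v+\text{const}$ on $A_i$. The planar region
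\[\mathcal R=\Big\{(t,p_t)\in(0,T)\times\R\;\Big|\; |p_t|\max_\theta\Vert dt\Vert_{(t,\theta)}<1\Big\}\]
is an open disk that contains the rectangles $I_i'\times[-1,1]$. So its area is greater than $a$, and it contains a smooth simple closed curve $\Gamma$ enclosing area $a$. The set
\[L=\{(t,\theta,p_t,p_\theta)\mid (t,p_t)\in\Gamma,\ p_\theta=0\}\]
is an embedded Lagrangian torus in $D^*S$. The periods of $\lambda$ on its two factors are $\pm a$ and $0$. Therefore $A_{\min}(L)=a$.
\end{proof}

\subsection{From slicings to spheres of revolution}

Sweepouts by short meridians were used by Nabutovsky and Rotman \cite{NR} to bound lengths of geodesic loops. Here we turn such a sweepout into an inequality between metrics.

\begin{proof}[Proof of Proposition \ref{prop:general}(b)]
After rescaling and applying a diffeomorphism, we can assume that all meridians have $g$-length less than $\pi$ and that $c^2=1+\epsilon$ with $\epsilon>0$. Take $C$ with $g\le C^2g_1$. Let $\chi(r)\in[0,1]$ be a cutoff function equal to $1$ near the poles, and put
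\[g'=(1-\chi)g+\chi C^2g_1\ge g.\]
If the support of $\chi$ is small enough, the meridians still have $g'$-length less than $\pi$.

Let $b(r)\ge0$ be a nonzero bump function supported in $(0,\pi)$. There is a unique smooth function $\kappa(\theta)>0$ such that
\[s(r,\theta)=\int_0^r\big(\Vert\partial_r\Vert_{g'}+\kappa(\theta)b\big)\,dr\]
satisfies $s(\pi,\theta)=\pi$. Near the poles we have $s=Cr$ and $\pi-s=C(\pi-r)$, respectively. So $(r,\theta)\mapsto(s,\theta)$ is a diffeomorphism of $S^2$.

We now use $(s,\theta)$ as polar coordinates. Then $\Vert\partial_s\Vert_{g'}\le1$. Near the north pole $g'=ds^2+C^2\sin^2(s/C)\,d\theta^2$, and similarly near the south pole. Hence there is $s_0>0$ such that $g'\le(1+\epsilon)g_1\le(1+\epsilon)g_w$ on $\{\sin s\le s_0\}$, for every weight $w$. On the rest of the sphere we use
\[g'\le(1+\epsilon)\,ds^2+(1+1/\epsilon)\Vert\partial_\theta\Vert_{g'}^2\,d\theta^2.\]
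The right hand side is at most $(1+\epsilon)g_w$ there, provided that $w(s_0)$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
(a) Suppose that the cut locus of $x$ is $\{y\}$ and let $D=d(x,y)$. All geodesics from $x$ minimize up to time $D$, when they reach $y$. Thus normal polar coordinates $(r,\theta)$ at $x$, with $0<r<D$, cover $S\setminus\{x,y\}$. Near $y$, the point $(r,\theta)$ has normal polar coordinates $(D-r,h(\theta))$ centered at $y$, where $h$ is a diffeomorphism of the circle. We can choose the angle at $y$ so that $h$ preserves orientation.

Let $h_t$ be an isotopy with $h_t=\mathrm{id}$ for $t\le1$ and $h_t=h$ for $t\ge2$. Replacing $h$ by $h_{(D-r)/\epsilon}$ turns the coordinates $(r,\theta)$ into a diffeomorphism from a round sphere onto $S$. The images of the meridians have length at most $D+O(\epsilon)$. So $\sigma(S)\le D\le\diam(S)$, and Theorem \ref{thm:bounds} gives $c_L(D^*S)=2D=2\diam(S)$. On a sphere of revolution, we take $x$ and $y$ to be the poles.

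(b) If two semiaxes coincide, this follows from (a). Otherwise, let $x$ be an umbilic point. All geodesics from $x$ reach $-x$ for the first time after the same length, see \cite[\S3.5]{Kl}. One of them is minimizing, so all are, and the cut locus of $x$ is $\{-x\}$. Two of these arcs form the principal ellipse with semiaxes $a_1$ and $a_3$. Its length is therefore $2D$.

(c) By Jung's theorem, $S$ lies in an open ball of any radius $R>\sqrt{3/8}\diam(S)$. The nearest point projection from the boundary of this ball to $S$ is a $1$-Lipschitz diffeomorphism. Hence $\sigma(S)\le\pi R$.
\end{proof}

\section{Metrics close to a Zoll metric}\label{sec:near}

We fix a Zoll metric $g_0$, scaled so that its geodesics have length $2\pi$, and we put $\alpha_0=\alpha_{g_0}$. The flow $\phi_t$ of the Reeb vector field $R$ of $\alpha_0$ is a free circle action. Let $\Pi\colon Y\to B$ be the quotient map, so that $B$ is the space of oriented geodesics. We regard functions on $B$ also as functions on $Y$.

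By \cite[Theorem B.2]{ABHS}, a contact form on $\R P^3$ whose Reeb orbits all have minimal period $2\pi$ is the pullback of the round form $\alpha_{g_1}$ by a diffeomorphism. In particular, $B$ is a sphere, and $d\alpha_0$ descends to an area form on $B$ of total area $4\pi$.

The map $\tau(q,p)=(q,-p)$ satisfies $\tau^*\alpha_g=-\alpha_g$ for every metric $g$. It descends to a free involution of $B$ that preserves areas, and $P=B/\tau$. We fix $\tau$-invariant auxiliary metrics on $B$ and $Y$. In this section, the constants implicit in $O(\cdot)$ depend only on $g_0$ and on these choices, and $o(1)$ refers to the limit $g\to g_0$ in $C^\infty$.

\subsection{The reduced length function}\label{sec:reduced}

We use the classical finite-dimensional reduction, cf.\ \cite{Wei}. For $b\in B$, let $\gamma_b$ be the corresponding unit speed geodesic of $g_0$ and let $\nu_b$ be its unit normal. A small function $v\in C^{2,1/2}(\gamma_b)$ defines a simple closed curve $\exp^{g_0}(v\nu_b)$. Let $\mathcal E_g(b,v)\in C^{0,1/2}(\gamma_b)$ be the $L^2$-gradient of its $g$-length with respect to $v$.

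We have $\mathcal E_{g_0}(b,0)=0$, and the linearization in $v$ is the self-adjoint Jacobi operator of $\gamma_b$. Its kernel $N_b$ is two-dimensional. It consists of the normal Jacobi fields $J_\xi$ obtained by varying $b$ in the directions $\xi\in T_bB$. By the implicit function theorem, for $g$ close to $g_0$ there is a unique small $v_b\in N_b^\perp$ such that
\[e_b:=\mathcal E_g(b,v_b)\in N_b.\]
The functions $v_b$ are smooth, depend smoothly on $b$, and tend to zero with all derivatives as $g\to g_0$. Let $\Gamma_b$ be the curve defined by $v_b$. By uniqueness, $\Gamma_{\tau(b)}$ is $\Gamma_b$ with the opposite orientation. So
\[\ell_g(b)=\length_g(\Gamma_b)\]
descends to $P$. This is the function that appears in \eqref{eq:three}.

\begin{lemma}\label{lem:curv}
The geodesic curvature $k_b$ of $\Gamma_b$ with respect to $g$ satisfies $k_b=O(|d\ell_g(b)|)$. In particular, $\Gamma_b$ is a simple closed geodesic whenever $b$ is a critical point of $\ell_g$.
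\end{lemma}

\begin{proof}
The first variation formula gives $e_b=-(1+o(1))k_b$ pointwise. When $b$ varies in the direction $\xi$, the normal velocity of $\Gamma_b$ is $J_\xi+o(1)|\xi|$. Using the first variation formula again, we get
\[d\ell_g(b)\,\xi=\int_{\gamma_b}e_bJ_\xi\,ds+o(1)\Vert e_b\Vert_{L^2}|\xi|.\]
Now choose $\xi$ with $J_\xi=e_b$. Since $N_b$ is finite-dimensional and $B$ is compact, the quantities $|\xi|$, $\Vert e_b\Vert_{L^2}$ and $\Vert e_b\Vert_{C^0}$ are uniformly comparable. Hence $\Vert e_b\Vert_{C^0}=O(|d\ell_g(b)|)$.
\end{proof}

\subsection{A normal form}

The next lemma says that $\alpha_g$ is invariant under a circle action, up to an error that is quadratic in the gradient of the reduced length. It is a variant of the normal forms of Abbondandolo--Benedetti \cite{AB} and Abbondandolo--Benedetti--Edtmair \cite{ABE}, and the proof follows their strategy. We include it because we need both the pointwise estimate and the symmetry under $\tau$.

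\begin{lemma}\label{lem:normal}
There is a constant $C$ with the following property. For $g$ close to $g_0$, there are a contactomorphism $\psi$ of $Y$ and a diffeomorphism $\zeta$ of $B$ commuting with $\tau$, such that
\[\psi^*\alpha_g=f\alpha_0\quad\text{and}\quad|f-F|\le C|dF|^2,\qquad\text{where }F=\frac{\ell_g\circ\zeta}{2\pi}.\]
Moreover, $F\to1$ in $C^\infty$ as $g\to g_0$.
\end{lemma}

\begin{proof}
Put $F_0=\ell_g/2\pi$. We construct $\psi$ as a composition of four diffeomorphisms. All the paths of one-forms below are $C^\infty$-close to $\alpha_0$, so they consist of contact forms.

\emph{Step 1.} A point $y\in\Pi^{-1}(b)$ determines a point of $\gamma_b$, and hence a point of $\Gamma_b$. Let $u_1(y)\in Y$ be the ray that is $g$-dual to the tangent vector of $\Gamma_b$ at that point. Then $u_1$ commutes with $\tau$ and is $C^\infty$-close to the identity, so it is a diffeomorphism. We have
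\[(u_1)_*R=a\,(R_g+k_bV),\]
where $a$ is the speed of $\Gamma_b$, $R_g$ is the Reeb vector field of $\alpha_g$, and $V$ generates the rotation of the fibers. By Lemma \ref{lem:curv}, the form $\beta=u_1^*\alpha_g$ satisfies
\begin{equation}\label{eq:beta}
\beta(R)=a,\qquad i_Rd\beta=O(|dF_0|).
\end{equation}
Let $\bar\beta=\frac1{2\pi}\int_0^{2\pi}\phi_t^*\beta\,dt$. The average of $a$ over a fiber of $\Pi$ is $F_0$. Hence
\begin{equation}\label{eq:betabar}
\bar\beta(R)=F_0,\qquad i_Rd\bar\beta=-dF_0,\qquad\tau^*\bar\beta=-\bar\beta.
\end{equation}
Cartan's formula gives $\beta=\bar\beta+\eta+dh$, where
\[\eta=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^t\phi_s^*(i_Rd\beta)\,ds\,dt,\qquad h=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^t(a-1)\circ\phi_s\,ds\,dt.\]
Both $\eta$ and $h$ are $C^\infty$-small. From \eqref{eq:beta} and \eqref{eq:betabar} we obtain
\begin{equation}\label{eq:eta}
\eta(R)=0,\qquad\eta=O(|dF_0|),\qquad i_Rd\eta=O(|dF_0|).
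\end{equation}

\emph{Step 2.} The forms $\bar\beta+\eta+t\,dh$, $t\in[0,1]$, have the same differential. Let $R_t'$ be their Reeb vector fields. The time-one map $u_2$ of $-hR_t'$ satisfies $u_2^*\beta=\bar\beta+\eta$.

\emph{Step 3.} Let $\beta_t=\bar\beta+t\eta$ and let $R_t$ be its Reeb vector field. Since $\beta_t(R)=F_0$, we can write $R=F_0R_t+W_t$ with $W_t\in\ker\beta_t$. By \eqref{eq:betabar} and \eqref{eq:eta},
\[i_{W_t}d\beta_t=i_Rd\beta_t=O(|dF_0|),\]
so $W_t=O(|dF_0|)$. It follows that
\[\mu_t:=\eta(R_t)=-\eta(W_t)/F_0=O(|dF_0|^2).\]
As in Gray's theorem, define $Z_t\in\ker\beta_t$ by $i_{Z_t}d\beta_t=\mu_t\beta_t-\eta$. Let $\chi_t$ be its flow and put $u_3=\chi_1$. Then
\[u_3^*(\bar\beta+\eta)=e^G\bar\beta,\qquad G=\int_0^1\mu_t\circ\chi_t\,dt.\]
We have $Z_t=O(|dF_0|)$, and the function $|dF_0|$ is uniformly Lipschitz. So Gr\"onwall's inequality gives $|dF_0|\circ\chi_t=O(|dF_0|)$. Therefore $G=O(|dF_0|^2)$.

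\emph{Step 4.} We apply Gray's theorem to the path $(1-t)\alpha_0+t\bar\beta$. These forms are invariant under the circle action and change sign under $\tau$. Hence Gray's vector field is invariant under both. Its time-one map $u_4$ is $C^\infty$-close to the identity, preserves $R$, and covers a diffeomorphism $\zeta$ of $B$ commuting with $\tau$. The form $u_4^*\bar\beta$ is a multiple of $\alpha_0$. Evaluating on $R$ shows that the factor is $F=F_0\circ\zeta$.

The map $\psi=u_1\circ u_2\circ u_3\circ u_4$ now satisfies $\psi^*\alpha_g=e^{G\circ u_4}F\alpha_0$. Since $G\circ u_4=O(|dF|^2)$, the lemma follows.
\end{proof}

\subsection{The middle critical value}

We call $E\subset B$ an \emph{equator} if it is the preimage of a noncontractible smooth simple closed curve in $P$. An equator is a simple closed curve whose two sides are exchanged by $\tau$. In particular, each side has area $2\pi$. For a smooth $\tau$-invariant function $F$ on $B$, let
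\[m(F)=\inf_E\max_EF,\]
where $E$ runs over the equators. This is a special case of the median of Entov and Polterovich \cite{EP}. For the function $F$ of Lemma \ref{lem:normal} we have $2\pi m(F)=\ell_2(g)$, because $\zeta$ permutes the equators. Part (b) below shows that $m$ does not see the error term in that lemma.

\begin{lemma}\label{lem:middle}
\
\begin{enumerate}[label=(\alph*)]
\item $m(F)=\sup_E\min_EF$, and this number is a critical value of $F$.
\item If $\kappa\in\R$ and $2|\kappa|\,\Vert\nabla^2F\Vert_{C^0}<1$, then $m(F+\kappa|dF|^2)=m(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m'=\sup_E\min_EF$. Two noncontractible loops in $P$ always meet, so $m'\le m(F)$. Let $c$ be a regular value. The components of $\{F=c\}\subset P$ are two-sided, so each bounds a disk, and any two of these disks are nested or disjoint. The complement of the outermost disks contains a noncontractible simple closed curve. On it we have either $F<c$ or $F>c$. Hence $c>m(F)$ or $c<m'$. So the interval $[m',m(F)]$ consists of critical values, and by Sard's theorem it is a single point.

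(b) For $t\in[0,1]$, let $F_t=F+t\kappa|dF|^2$. Then
\[\nabla F_t=(\mathrm{id}+2t\kappa\nabla^2F)\nabla F,\]
and the first factor is invertible. So $F_t$ has the same critical points and critical values as $F$. By (a), the continuous function $t\mapsto m(F_t)$ takes values in a set of measure zero. Hence it is constant.
\end{proof}

We also need to straighten an equator while controlling the distance to it. Let $d$ denote the distance on the round unit sphere and let $z$ be the height function.

\begin{lemma}\label{lem:straight}
Let $E$ be a smooth simple closed curve that bisects the area of the round unit sphere, and let $\epsilon>0$. Then there is a diffeomorphism $\Theta$, preserving area and orientation, such that
\[d(\Theta(x),E)\le\arcsin|z(x)|+\epsilon\quad\text{for all }x.\]
\end{lemma}

\begin{proof}
Let $D_\pm$ be the closed disks bounded by $E$. For $0<r\le\pi/2$, let
\[K_r=\{x\in D_+\mid d(x,E)\ge r\}.\]
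The complement of $K_r$ is the open $r$-neighborhood of $D_-$, so it is connected. The isoperimetric inequality on the sphere gives $\area(K_r)\le2\pi(1-\sin r)$. Also, no point is farther than $\pi/2$ from $E$, since both disks have area $2\pi$.

Take $N>\pi/\epsilon$ and put $r_j=j\pi/2N$. We construct smooth closed disks $D_+=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_{N-1}$, each in the interior of the previous one, with
\[\area(\Delta_j)=2\pi(1-\sin r_j),\qquad K_{r_{j+1}}\subset\operatorname{int}\Delta_j.\]
Suppose that $\Delta_{j-1}$ is given. The closed disk complementary to it lies in the connected open set $S^2\setminus K_{r_{j+1}}$. By thickening this disk and attaching finitely many small disks to it along thin corridors, we can enlarge it inside that open set until it has any prescribed larger area below $2\pi(1+\sin r_{j+1})$. We stop at area $2\pi(1+\sin r_j)$ and let $\Delta_j$ be the complementary disk. We do the same in $D_-$.

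By Moser's theorem, there is a diffeomorphism $\Theta$, preserving area and orientation, that takes each cap $\{z\ge\sin r_j\}$ to $\Delta_j$ and the opposite caps to the corresponding disks in $D_-$. If $r_j\le\arcsin z(x)<r_{j+1}$ with $j\le N-2$, then $\Theta(x)\in D_+\setminus\Delta_{j+1}$. Hence $d(\Theta(x),E)<r_{j+2}<r_j+\epsilon$. If $\arcsin z(x)\ge r_{N-1}$, we use $d(\Theta(x),E)\le\pi/2$. The case $z(x)<0$ is the same.
\end{proof}

We are now ready to prove Proposition \ref{prop:near}.

\begin{proof}[Proof of Proposition \ref{prop:near}]
Let $\psi$, $f$, $F$ and $C$ be as in Lemma \ref{lem:normal}. Write $m=m(F)=\ell_2(g)/2\pi$ and $\delta=\Vert\nabla^2F\Vert_{C^0}$. Then $m\to1$ and $\delta\to0$ as $g\to g_0$. The smallness conditions imposed below do not involve $\epsilon$. We assume that $m\ge1/2$ and $0<\epsilon<1/2$.

(a) If $2C\delta<1$, Lemma \ref{lem:middle} provides an equator $E$ on which $F-C|dF|^2>m-\epsilon$. Put $c=m-\epsilon$, so that $f>c$ on the torus $\Pi^{-1}(E)$. Since $d\alpha_0$ vanishes on this torus, its copy $L$ in the hypersurface $\partial X_{c\alpha_0}$ is Lagrangian, and $L\subset X_{f\alpha_0}$.

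The group $H_1(L;\Z)$ is generated by a fiber of $\Pi$ and by the boundary of a section of $\Pi$ over one side of $E$. Up to sign, the integral of $\alpha_0$ over each of them is $2\pi$. For the second one, this is because $E$ bisects the area of $B$. Hence $A_{\min}(L)=2\pi c$. The homogeneous lift of $\psi$ to the complement of the zero section preserves $\lambda$ and takes $L$ into $X_{\alpha_g}$. The image has $A_{\min}=\ell_2(g)-2\pi\epsilon$. As $\epsilon$ is arbitrary, this proves (a).

(b) We identify $(Y,\alpha_0)$ with $(Y,\alpha_{g_1})$. Then $B$ becomes the round unit sphere with its usual area, $\Pi$ becomes the normalized angular momentum vector, and $z=p_\theta/\Vert p\Vert_{g_1}$.

Let $x,y\in B$ and let $\rho$ be their distance in the auxiliary metric. For any $K>0$,
\begin{align*}
F(y)&\le F(x)+|dF(x)|\rho+\delta\rho^2\le F(x)+K|dF(x)|^2+\Big(\frac1{4K}+\delta\Big)\rho^2,\\
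|dF(y)|^2&\le2|dF(x)|^2+2\delta^2\rho^2.
\end{align*}
Since $\rho=O(d(x,y))$, we can fix $K$ so large that, for $\kappa=K+2C$ and all small $\delta$,
\[F(y)+C|dF(y)|^2\le F(x)+\kappa|dF(x)|^2+\tfrac1{50}d(x,y)^2.\]
If also $2\kappa\delta<1$, Lemma \ref{lem:middle} provides an equator $E$ on which $F+\kappa|dF|^2<m+\epsilon$. Taking $x$ to be a point of $E$ nearest to $y$, we get
\[f\le m+\epsilon+\tfrac1{50}d(\,\cdot\,,E)^2.\]

Let $\Theta$ be given by Lemma \ref{lem:straight}. It is a Hamiltonian diffeomorphism of $B$, so it lifts to a diffeomorphism $\widetilde\Theta$ of $Y$ that preserves $\alpha_0$. Using $\arcsin|z|\le\pi|z|/2$ and $m\ge1/2$, we obtain
\[f\circ\widetilde\Theta\le m+2\epsilon+\frac{z^2}{10}\le(m+2\epsilon)\Big(1+\frac{z^2}4\Big)\le\frac{m+2\epsilon}{\sqrt{1-z^2/2}}.\]
On the other hand, for $w(s)=(1-s^2/2)^{-1/2}$ we have
\[\Vert p\Vert_{g_w}^2=p_r^2+\Big(\frac1{\sin^2r}-\frac12\Big)p_\theta^2=\Vert p\Vert_{g_1}^2\Big(1-\frac{z^2}2\Big),\]
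which means that $\alpha_{g_w}=(1-z^2/2)^{-1/2}\alpha_{g_1}$. Therefore
\[(\psi\circ\widetilde\Theta)^*\alpha_g\le(m+2\epsilon)\,\alpha_{g_w}.\]
As $\epsilon$ is arbitrary, this proves (b).
\end{proof}

\section{Applications of Gutt--Hutchings capacities}\label{sec:GH}

\subsection{Capacities of star-shaped domains in $T^*S^2$}

We recall what we need from \cite{GH} and \cite{FL}. Let $X$ be a Liouville domain with vanishing first Chern class. Its $S^1$-equivariant symplectic cochain complex over $\R$ is generated by elements $x\otimes u^{-j}$, where $x$ is a generator of the ordinary symplectic cochain complex, $j\ge0$, and $u$ has degree $2$. Let $e$ be the unit. The capacity $c_k^{GH}(X)\in(0,\infty]$ is the infimum of the actions of the primitives of $e\otimes u^{1-k}$. It is monotone under inclusions of Liouville subdomains.

\begin{theorem}[{Faisal--Li \cite[Theorem 10]{FL}}]\label{thm:FL}
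If $X$ is a Liouville domain with vanishing first Chern class, then $c_L(X)\le c_k^{GH}(X)/k$ for every $k\ge1$.
\end{theorem}

This applies to the closure of $X_\alpha$, whose capacities we denote by $c_k^{GH}(\alpha)$. The contact structure on $Y$ is trivial as a bundle. Its trivialization is unique up to homotopy, because $H^1(Y;\Z)=0$. So Reeb orbits have a canonical Conley--Zehnder index, which is preserved by strict contactomorphisms. For a nondegenerate form $\alpha_g$, it is the Morse index of the corresponding closed geodesic \cite{Web}.

\begin{lemma}\label{lem:GH}
If $\alpha$ is nondegenerate, then $c_k^{GH}(\alpha)$ is at most the supremum of the periods of the Reeb orbits with Conley--Zehnder index at most $2k+1$.
\end{lemma}

\begin{proof}
We first check that $e\otimes u^{1-k}$ has a primitive. Let $\Lambda$ be the free loop space of $S^2$. Since $S^2$ is spin, Viterbo's isomorphism \cite{Vi} identifies the equivariant symplectic cohomology of $T^*S^2$ with $H^{S^1}_{2-*}(\Lambda;\R)$. It takes the class of $e\otimes u^{1-k}$ to the class $[S^2]\times[\mathbb CP^{k-1}]$ of constant loops, of degree $2k$.

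The equivariant homology of $\Lambda$ relative to one constant loop vanishes in even degrees. This is a standard computation with the model of \cite{VB}. Hence the projection to $BS^1$ is injective on $H^{S^1}_{2k}(\Lambda;\R)$. This projection annihilates $[S^2]\times[\mathbb CP^{k-1}]$, so that class is zero.

A primitive has degree $1-2k$. So it only involves generators $x\otimes u^{-j}$ in which $x$ has degree at least $1-2k$, that is, Conley--Zehnder index at most $2k+1$. Each such $x$ is either constant or comes from a Reeb orbit whose index is at most that of $x$. In the latter case, its action is the period of that orbit. The lemma follows.
\end{proof}

\subsection{Conjugate points on the models}

By Theorem \ref{thm:FL} and Lemma \ref{lem:GH}, the Lagrangian capacity is small when the index of geodesics grows quickly. The relation between this growth rate and the homology of the loop space was studied by Hingston and Rademacher \cite{HR}. On the models, we can estimate the rate using the integrability of the geodesic flow.

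\begin{lemma}\label{lem:index}
Let $w$ be a weight and let $N\ge1$. Every geodesic segment of $g_w$ of length $(N+2)\pi$ has Morse index at least $N$ with fixed endpoints.
\end{lemma}

\begin{proof}
We claim that every complete unit speed geodesic carries a nonzero normal Jacobi field that vanishes in each closed interval of length $\pi$. Such a field has at least $N+1$ zeros in the interior of the segment. The lemma then follows from Sturm's separation theorem and the Morse index theorem.

To prove the claim, let $\rho(r)=w(\sin r)\sin r$. Then $\rho(\pi-r)=\rho(r)$, and $\rho'>0$ on $[0,\pi/2)$. Along the geodesic $r=\pi/2$, the Gaussian curvature is
\[-\rho''/\rho=1+w'(1)/w(1)\ge1,\]
so any nonzero normal Jacobi field will do.

On the other geodesics, we use the normal component of the Killing field $\partial_\theta$. Its absolute value is $\rho|\dot r|$. On a geodesic through the poles, it vanishes at the poles, which are at distance $\pi$. On any remaining geodesic, Clairaut's integral $\rho^2\dot\theta$ has absolute value $\rho(r_0)$ for some $r_0\in(0,\pi/2)$, and
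\[\dot r^2=1-\frac{\rho(r_0)^2}{\rho(r)^2}.\]
So $r$ oscillates between $r_0$ and $\pi-r_0$, and the Jacobi field vanishes at each turning point. Since $w$ is nondecreasing, we have $\rho(r_0)/\rho(r)\le\sin r_0/\sin r$ on this interval. Hence the time between two consecutive turning points is
\[\int_{r_0}^{\pi-r_0}\frac{dr}{\sqrt{1-\rho(r_0)^2/\rho(r)^2}}\le\int_{r_0}^{\pi-r_0}\frac{\sin r\,dr}{\sqrt{\cos^2r_0-\cos^2r}}=\pi.\qedhere\]
\end{proof}

We can now prove Proposition \ref{prop:upper}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $N\ge1$ and put $T=(N+2)\pi$. The Morse index of a geodesic segment is lower semicontinuous in the metric and in the initial vector. By compactness, the conclusion of Lemma \ref{lem:index} for this $N$ persists for all metrics close to $g_w$. By the bumpy metric theorem \cite{An}, there is such a metric $g'\ge g_w$ for which $\alpha_{g'}$ is nondegenerate.

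A closed geodesic of $g'$ of length $\ell$ contains $\lfloor\ell/T\rfloor$ consecutive segments of length $T$. So its Morse index is at least $N\lfloor\ell/T\rfloor$. If this index is at most $2k+1$, then
\[\ell\le T\Big(\frac{2k+1}N+1\Big).\]
Let $\alpha'=(\psi^{-1})^*(c\,\alpha_{g'})$. By hypothesis, $\alpha\le\alpha'$. The Reeb orbits of $\alpha'$ correspond to the closed geodesics of $g'$, with the same indices and with periods equal to $c$ times the lengths. Monotonicity and Lemma \ref{lem:GH} give
\[c_k^{GH}(\alpha)\le c_k^{GH}(\alpha')\le cT\Big(\frac{2k+1}N+1\Big).\]
Dividing by $k$ and using Theorem \ref{thm:FL}, we conclude that
\[c_L(X_\alpha)\le\inf_k\frac{c_k^{GH}(\alpha)}k\le\limsup_{k\to\infty}\frac{c_k^{GH}(\alpha)}k\le2\pi c\,\frac{N+2}N.\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{rmk}
The last display shows a little more. For the metrics in Theorem \ref{thm:zoll} and in Corollary \ref{cor:exact}(a) and (b), the sequence $c_k^{GH}(\alpha_g)/k$ converges to $c_L(D^*S)$. So the bound in Theorem \ref{thm:FL} is asymptotically sharp for all of them.
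\end{rmk}

\end{document}
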